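\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Actions with discrete singular set]{A short proof of the classification\\ of actions on contractible manifolds\\ with discrete singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Main Hypotheses}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{undefn}{Definition}

\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\uK}{\underline{\mathbf{K}}}
\newcommand{\uL}{\underline{\mathbf{L}}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\vc}{\mathrm{vc}}
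\newcommand{\pt}{\mathrm{pt}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{$\,{}^{\prime}$}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\midd}{mid}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\begin{abstract}
For a class of groups whose nontrivial finite subgroups have finite normalizers, Connolly, Davis, and Khan showed that a sum of $\UNil$-groups classifies the cocompact proper actions on contractible manifolds.

We give a shorter proof under the same hypotheses.
The homotopy classification comes from one obstruction argument, in which every obstruction group vanishes by Poincar\'e duality and Shapiro's lemma.
The $K$-theory and the $L$-theory are both read off from an action of the group on a graph.
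\end{abstract}
\maketitle

\section{Introduction}

\begin{undefn}
For a discrete group $\G$, let $\mcS(\G)$ consist of the $\G$-homeomorphism classes $[M,\G]$ of effective, proper, cocompact actions of $\G$ on contractible topological manifolds.
Write $M_{sing}$ for the set of points of $M$ with nontrivial stabilizer, $M_{free}$ for its complement, and $M_0 := M_{free}/\G$.
\end{undefn}

For torsion-free $\G$, the Borel Conjecture predicts that $\mcS(\G)$ has at most one element.
In the presence of involutions, Cappell's $\UNil$-groups can produce more.
Connolly, Davis, and Khan determined $\mcS(\G)$ first for $\Z^n \rtimes_{-1} C_2$ in \cite{CDK14}, and then in the following generality \cite[Theorem~1.1]{CDK15}.
The purpose of this paper is to simplify the proof.

\begin{thm}[Connolly--Davis--Khan]\label{thm:main}
Suppose that Hypotheses~(ABC) or~(ABC\tp) below hold for $\G$, and that its virtual cohomological dimension $n$ is at least $5$.
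Put $\eps := (-1)^n$, and let $(\midd)(\G)$ index the maximal infinite dihedral subgroups of $\G$ up to conjugacy.
Then Wall realization defines a bijection
\[
\bdry : \bigoplus_{(\midd)(\G)} \UNil_{n+\eps}(\Z;\Z,\Z) \xrightarrow{~\approx~} \mcS(\G).
\]
\end{thm}

\begin{hyp}
These are the conditions of \cite{CDK15}.
\begin{enumerate}
\item[(A)] $\G$ is virtually torsion-free.
\item[(B)] Nontrivial finite subgroups of $\G$ have finite normalizers.
\item[(C)] $\G$ acts effectively, properly, cocompactly, and isometrically on a contractible Riemannian manifold $X$ with sectional curvature $\leqslant 0$.
\end{enumerate}
Hypothesis~(C\tp) has three parts.
\begin{enumerate}
\item[(C\tp i)] For some $[X,\G] \in \mcS(\G)$, the space $X_0$ is homotopy equivalent to a finite CW complex.
\item[(C\tp ii)] Exactly one maximal infinite dihedral subgroup of $\G$ contains any given infinite dihedral subgroup.
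\item[(C\tp iii)] The $K$- and $L$-theoretic Farrell--Jones Conjectures hold for $\G$.
\end{enumerate}
\end{hyp}

As in \cite{CDK15}, the plan is to delete neighborhoods of the singular points and to do surgery on the compact quotient that remains.
The main observation is the following.
In the relevant range, the homotopy groups of this quotient are induced from those of its boundary.
Poincar\'e duality therefore makes the interior obstruction groups cancel against the boundary ones.
So between any two such quotients there is exactly one homotopy class of maps of pairs compatible with their $\G$-covers (Proposition~\ref{prop:maps}).

\begin{rem}
The proof differs from the original in four places.
\begin{itemize}
\item
In \cite{CDK15}, stratified tameness and a product with a torus show that $M$ has the homotopy type of a $\G$-CW complex, and so models $E_\fin\G$.
The resulting equivariant maps and homotopies are made isovariant by \cite[Theorem~A.3]{CDK14}.
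Proposition~\ref{prop:maps} and a degree count replace these steps, and no equivariant or isovariant structure set appears.

\item
One graph (Proposition~\ref{prop:graph}) replaces the separate calculations in $K$-theory and $L$-theory, together with their changes of families of subgroups.

\item
A count of orbits produces the fixed points of finite subgroups.
The original uses either the Feit--Thompson Theorem or the structure of groups with periodic cohomology.

\item
The Sullivan--Wall exact sequence suffices for the last step.
We do not need the total surgery obstruction or the comparison of algebraic structure groups.
\end{itemize}
\end{rem}

\begin{rem}
Much is owed to earlier work.
The use of Smith theory, the application of $\wt K_0$ and $\Wh$ to ends and $h$-cobordisms, and Lemmas~\ref{lem:dihedral} and~\ref{lem:C} follow \cite{CDK14,CDK15}.
Obstruction theory and Poincar\'e duality are also the tools of \cite[Appendix~A]{CDK14}.
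L\"uck \cite[Theorem~8.9]{Lueck} proves a homotopy uniqueness theorem for Poincar\'e complements of the singular set.
Davis and L\"uck \cite{DL24} prove existence and uniqueness theorems for manifold models when the $\UNil$ terms vanish.
Related results for fixed sets of positive dimension are due to Kirstein and Kremer \cite{KK} and to Kremer \cite{Kremer}.
Our graph is a variant of the pushouts of L\"uck and Weiermann \cite{LW}, and our orbit count is the one familiar from finite rotation groups.
\end{rem}

We take as known Smith theory, the end and $s$-cobordism theorems, the surgery exact sequence with its description by assembly, and the $K$- and $L$-theory of $C_2$, $C_\infty$, and $D_\infty$.
The original proof rests on these as well.
No result of \cite{CDK15} is assumed.

Section~\ref{sec:subgroups} describes the finite and dihedral subgroups of $\G$.
Section~\ref{sec:maps} contains the obstruction argument, and Section~\ref{sec:graph} the algebra.
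Section~\ref{sec:reduction} identifies $\mcS(\G)$ with the structure set of a compact pair, which Section~\ref{sec:calculation} computes.

Manifolds are topological and have no boundary, while a \emph{$\bdry$-manifold} may have one.
In homotopy-theoretic arguments we replace a $\bdry$-manifold and its boundary by a homotopy equivalent CW pair, finite in the compact case \cite{KS}.

\section{Finite and dihedral subgroups}\label{sec:subgroups}

Throughout the paper, $\G$ satisfies Hypotheses~(AB), $\G_0$ is a torsion-free subgroup of finite index, and $n \geqslant 5$ is the cohomological dimension of $\G_0$.
If $[M,\G] \in \mcS(\G)$, then $M/\G_0$ is a closed aspherical manifold, so $\dim M = n$.

Let $P$ be the set of nontrivial maximal finite subgroups of $\G$, on which $\G$ acts by conjugation.
It may be empty.

\begin{lem}\label{lem:point}
Let $[M,\G] \in \mcS(\G)$.
Every nontrivial finite subgroup of $\G$ fixes exactly one point of $M$.
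The set $M_{sing}$ is closed and discrete, and $p \mapsto \G_p$ is a $\G$-bijection $M_{sing} \to P$.
\end{lem}

\begin{proof}
Let $t \in \G$ have prime order $\ell$, and choose a compact set $C$ with $\G C = M$.
If $gC$ meets the fixed set $M^t$, then $g^{-1}tg$ lies in the finite set $\{\gamma \mid \gamma C \cap C \neq \varnothing\}$.
The centralizer of $t$ is finite by~(B), so only finitely many $g$ occur.
Hence $M^t$ is compact.
By Smith theory, $M^t$ is a mod~$\ell$ acyclic, orientable mod~$\ell$ cohomology manifold \cite[III.4.6, V.2.2]{Borel}.
A compact connected orientable cohomology manifold has nonzero top cohomology, and is a point if its dimension is zero \cite[I.4.3]{Borel}.
So $M^t$ is a point.

Any $g \neq 1$ of finite order has a power $t$ of prime order, and $g$ preserves $M^t$.
Thus $g$ also has exactly one fixed point.

Now let $H \neq 1$ be finite, and let $\Omega$ be the finite $H$-set of points fixed by some nontrivial element of $H$.
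Each of its $r \geqslant 1$ orbits has at most $|H|/2$ points.
Burnside's counting formula gives
\[
r|H| ~=~ |\Omega| + (|H|-1) ~<~ r|H|/2 + |H|.
\]
So $r = 1$, and then $|\Omega| = 1$.
This proves the first assertion.

By properness, a compact set meets the fixed sets of only finitely many elements, so $M_{sing}$ is closed and discrete.
If $p \in M_{sing}$, the fixed point of any finite group containing $\G_p$ must be $p$.
Hence $\G_p \in P$, and the first assertion supplies the inverse of $p \mapsto \G_p$.
\end{proof}

From now on we identify $M_{sing}$ with $P$.
By cocompactness it has finitely many orbits.
Choose representatives $p_1, \dots, p_m$ and put $F_j := \G_{p_j}$.

\begin{lem}\label{lem:dihedral}
An infinite virtually cyclic subgroup of $\G$ is cyclic or dihedral.
A maximal infinite dihedral subgroup $D$ is its own normalizer.
\end{lem}

\begin{proof}
An infinite virtually cyclic group maps onto $C_\infty$ or $D_\infty$ with finite kernel, and (B) forces the kernel to be trivial.

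The group $N_\G(D)$ permutes the involutions of $D$, with finite stabilizers by~(B), and $D$ has only two orbits on them.
So $D$ has finite index in $N_\G(D)$.
Therefore $N_\G(D)$ is infinite dihedral, and it equals $D$ by maximality.
\end{proof}

\begin{lem}\label{lem:C}
Hypotheses~(ABC) imply Hypothesis~(C\tp).
\end{lem}

\begin{proof}
Delete from $X$ the open balls of a small fixed radius about the singular points.
The quotient of what remains is a compact smooth $\bdry$-manifold and a deformation retract of $X_0$.
This gives~(C\tp i).

An involution has an isolated fixed point, so it reverses every geodesic through that point.
Hence an infinite dihedral subgroup $D = \langle a \rangle * \langle b \rangle$ preserves the geodesic line $\lambda$ through $X^a$ and $X^b$.
It preserves no other line, since an involution of a line has a fixed point.
Every infinite dihedral subgroup containing $D$ preserves some line, which must then be $\lambda$.
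The stabilizer of $\lambda$ acts properly on $\lambda$, so it is virtually cyclic, and thus dihedral by Lemma~\ref{lem:dihedral}.
This gives~(C\tp ii).

Finally, (C\tp iii) is proved for $\mathrm{CAT}(0)$ groups in \cite{BL,Wegner}.
\end{proof}

We therefore assume (ABC\tp) for the rest of the paper, and we fix $X$ as in~(C\tp i).

\section{From duality to homotopy uniqueness}\label{sec:maps}

A \emph{$1$-neighborhood} of an isolated end with stable fundamental group $F$ is a closed connected neighborhood $E$ of that end such that:
\begin{itemize}
\item $E$ is a one-ended $\bdry$-manifold with compact, connected, bicollared boundary;
\item the natural maps $F \to \pi_1 E \leftarrow \pi_1 \bdry E$ are isomorphisms.
\end{itemize}
It is a \emph{collar} if $E \cong \bdry E \times [0,\infty)$.

\begin{thm}[Siebenmann]\label{thm:end}
In a manifold of dimension at least $5$, an isolated end with stable finite fundamental group $F$ has arbitrarily small $1$-neighborhoods $E$.
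If they are finitely dominated, then the finiteness obstruction $\sigma(E) \in \wt K_0(\Z F)$ does not depend on $E$, and it vanishes exactly when the end has a collar.
\end{thm}

See \cite{Siebenmann}, with \cite{KS} for the topological category.
For dimension five see \cite[\S11.9]{FQ}, which applies because finite groups are good.

Let $[M,\G] \in \mcS(\G)$.
Since $M_{free}$ is simply connected, $\pi_1 M_0 = \G$.

\begin{lem}\label{lem:tame}
The manifold $M_0$ has one end for each $p_j$.
This end has stable fundamental group $F_j$, and its $1$-neighborhoods are finitely dominated.
\end{lem}

\begin{proof}
Write $p = p_j$ and $F = F_j$.
Choose a basis $U_1 \supset U_2 \supset \cdots$ of connected open $F$-invariant neighborhoods of $p$, such that $gU_1 \cap U_1 = \varnothing$ for $g \notin F$ and a coordinate ball lies between each $U_{i+1}$ and $U_i$.
The connected sets $(U_i - p)/F$ define an end of $M_0$, and all ends arise in this way because $M/\G$ is compact.
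The group $\pi_1((U_i - p)/F)$ maps onto $F$ with kernel $\pi_1(U_i - p)$.
The bonding maps kill these kernels, since a punctured ball is simply connected.
So the system is stable with limit $F$.

The universal cover of a $1$-neighborhood $E$ is a compact $\bdry$-manifold in $M$ with the interior point $p$ removed.
Its homology is therefore finitely generated.
As $\Z F$ is noetherian and $E$ is finite-dimensional, $E$ is finitely dominated \cite[Theorems~B and~F]{Wall65}.
\end{proof}

\begin{undefn}
A \emph{truncation} of $M$ is a compact $\bdry$-manifold
\[
N ~=~ M_0 - \Int(E_1 \sqcup \dots \sqcup E_m),
\]
where the $E_j$ are disjoint $1$-neighborhoods of the ends.
It is a \emph{core} if every $E_j$ is a collar.
\end{undefn}

Write $\bdry_j N := \bdry E_j$, and let $\wt N \subset M$ be the preimage of $N$.
By van Kampen's theorem $\pi_1 N = \G$, so $\wt N$ is simply connected.
It has one boundary component $\bdry_p \wt N$ for each $p \in P$, which is simply connected and has stabilizer $\G_p$.
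If $N$ is a core, then $M$ is $\G$-homeomorphic to the space $\wh N$ obtained from $\wt N$ by attaching a cone to each boundary component.

Let $Y$ be a core, and put $\Sigma_p := \bdry_p \wt Y$.
The cone on $\Sigma_p$ is a neighborhood of $p$ in an $n$-manifold.
So $\Sigma_p$ has the homology of $S^{n-1}$, and is a homotopy sphere.
Since $\wh Y$ is contractible, Mayer--Vietoris gives $\bigoplus_p \wt H_*(\Sigma_p) \cong \wt H_*(\wt Y)$.
Thus $\wt Y$ is homotopy equivalent to the wedge of the $\Sigma_p$.
In particular $\pi_k \Sigma_p \to \pi_k \wt Y$ is injective for all $k$.
Moreover, since $n \leqslant 2n-4$,
\begin{equation}\label{eq:induced}
\pi_k \wt Y ~=~ \bigoplus_{p \in P} \pi_k \Sigma_p ~=~ \bigoplus_{j=1}^m \Ind_{F_j}^{\G} \pi_k \Sigma_{p_j}
\qquad\text{for } k \leqslant n.
\end{equation}

\begin{prop}\label{prop:maps}
Let $N$ be a truncation and $Y$ a core, of possibly different elements of $\mcS(\G)$.
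There is a $\G$-map $(\wt N, \bdry \wt N) \to (\wt Y, \bdry \wt Y)$, and it is unique up to $\G$-homotopy of pairs.
If $N$ is also a core, this map is a $\G$-homotopy equivalence of pairs.
\end{prop}

\begin{proof}
Any such map sends $\bdry_p \wt N$ into $\Sigma_p$, because $\G_p$ preserves no other component of $\bdry \wt Y$.
The spaces $\wt Y$ and $\Sigma_p$ are $(n-2)$-connected, so only the groups $\pi_k$ with $k \geqslant n-1$ can carry obstructions.
For such $k$, define a complex of cellular cochains
\[
C_k^* ~:=~ \bigl\{\, c \in \Hom_{\G}(C_*(\wt N), \pi_k \wt Y) ~\big|~ c(e) \in \pi_k \Sigma_p \text{ for all } p \text{ and all cells } e \subset \bdry_p \wt N \,\bigr\}.
\]
We claim that
\begin{equation}\label{eq:vanish}
H^k(C_k^*) ~=~ 0 ~=~ H^{k+1}(C_k^*).
\end{equation}

Restriction to the boundary gives an exact sequence
\[
0 \longrightarrow C^*(N, \bdry N; \pi_k \wt Y) \longrightarrow C_k^* \longrightarrow \bigoplus_j C^*(\bdry_j N; \pi_k \Sigma_{p_j}) \longrightarrow 0.
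\]
It shows that $H^i(C_k^*) = 0$ for $i > n$, so we may assume $k \leqslant n$.
Let $w$ be the orientation character of $N$.
Up to sign, Poincar\'e--Lefschetz duality identifies the connecting map from degree $n-1-r$ to degree $n-r$ with the inclusion-induced map
\[
\bigoplus_j H_r\bigl(\bdry_j N; (\pi_k \Sigma_{p_j})^w\bigr) \longrightarrow H_r\bigl(N; (\pi_k \wt Y)^w\bigr).
\]
In degrees $r \leqslant 1$, the homology of a connected space with local coefficients is that of its fundamental group.
By \eqref{eq:induced}, the map is then
\[
\bigoplus_j H_r\bigl(F_j; (\pi_k \Sigma_{p_j})^w\bigr) \longrightarrow \bigoplus_j H_r\bigl(\G; \Ind_{F_j}^{\G} (\pi_k \Sigma_{p_j})^w\bigr),
\]
which is an isomorphism by Shapiro's lemma.
Hence $H^i(C_k^*) = 0$ for all $i \geqslant n-1$, and \eqref{eq:vanish} follows.

Suppose a $\G$-map of pairs has been defined on the $k$-skeleton of $\wt N$.
Its obstruction cocycle lies in $C_k^{k+1}$, so it equals $\delta d$ for some $d \in C_k^k$.
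Alter the map equivariantly on each $k$-cell $e$ by $-d(e)$, working inside $\Sigma_p$ when $e \subset \bdry_p \wt N$.
The obstruction cocycle is now zero, so the map extends over the $(k+1)$-skeleton.
Since $\pi_k \Sigma_p \to \pi_k \wt Y$ is injective, the extension can be chosen to send the cells of $\bdry_p \wt N$ into $\Sigma_p$.
This proves existence.

The same argument on $\wt N \times I$, relative to $\wt N \times \bdry I$, proves uniqueness.
There the obstructions lie in $H^k(C_k^*)$.
If $N$ is a core, there are maps in both directions, and by uniqueness both composites are homotopic to the identity.
\end{proof}

\section{Reduction to the infinite dihedral group}\label{sec:graph}

Let $w : \G \to \{\pm 1\}$ be the orientation character of $X$.
Let $H^\G_*(-;\uK)$ and $H^\G_*(-;\uL)$ be the equivariant homology theories of \cite{DL98} whose values on $\G/H$ are $K_*(\Z H)$ and $L^{-\infty}_*(\Z H, w)$.
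We omit the coefficients from statements that apply to both.
Hypothesis~(C\tp iii) says that
\[
H^\G_*(E_\vc\G) \longrightarrow H^\G_*(\pt)
\]
is an isomorphism, where $\vc$ is the family of virtually cyclic subgroups.
For any $\G$-map $A \to B$, we write $H^\G_*(B,A)$ for the homology of its mapping cylinder relative to $A$.

The projection $Z \times E\G \to Z$ defines a second $\G$-homology theory,
\[
\mcH^\G_*(Z) ~:=~ H^\G_*(Z, Z \times E\G).
\]
Its value $\mcH^\G_*(\G/H) = \mcH^H_*(\pt)$ is the relative term of the classical assembly map of $H$.
In $K$-theory this value is the Whitehead group $\Wh_q(H)$, which is $\Wh(H)$ for $q = 1$, is $\wt K_0(\Z H)$ for $q = 0$, and is $K_q(\Z H)$ for $q < 0$.
Since $E_\vc\G \times E\G \to E\G$ is a $\G$-homotopy equivalence, (C\tp iii) gives
\begin{equation}\label{eq:FJ}
\mcH^\G_*(E_\vc\G) ~\cong~ \mcH^\G_*(\pt).
\end{equation}

We use three classical calculations.
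\begin{enumerate}
\item[(a)]
If $H$ is trivial or infinite cyclic, its classical assembly maps are isomorphisms, so $\mcH^H_*(\pt) = 0$.
In $K$-theory this is the Bass--Heller--Swan theorem \cite[Chapter~XII]{Bass}.
In $L$-theory, with either orientation character, it is due to Shaneson and Wall \cite{Shaneson}, \cite[\S12B]{Wall}.

\item[(b)]
$\Wh_q(C_2) = 0 = \Wh_q(D_\infty)$ for all $q \leqslant 1$ \cite{Bass,Waldhausen}.

\item[(c)]
Let $D = C_2 * C_2$ act on its Bass--Serre tree $\R$, and suppose $w = \eps$ on both generators.
Cappell's Mayer--Vietoris theorem \cite{Cappell}, \cite[\S7.6]{Ranicki81} says that the composite
\[
\UNil_k(\Z;\Z^\eps,\Z^\eps) \longrightarrow L^h_k(\Z D, w) \longrightarrow H^D_k(\pt, \R; \uL)
\]
is an isomorphism for every $k$.
Decorations are immaterial here by~(b).
Changing the sign of both bimodules shifts the index by two, so $\UNil_{n+1}(\Z;\Z^\eps,\Z^\eps) \cong \UNil_{n+\eps}(\Z;\Z,\Z)$.
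\end{enumerate}

For a maximal infinite dihedral subgroup $D$, put $P_D := \{p \in P \mid \G_p \cap D \neq 1\}$.
Each involution of $D$ lies in exactly one $\G_p$, and two distinct involutions of $D$ generate an infinite group.
So $P_D$ is the $D$-set of involutions of $D$, that is, the vertex set of the Bass--Serre tree $\R$.

\begin{prop}\label{prop:graph}
In both $K$-theory and $L$-theory, the inclusions induce an isomorphism
\[
\bigoplus_{(D) \in (\midd)(\G)} \mcH^D_*(\pt, P_D) \xrightarrow{~\cong~} \mcH^\G_*(\pt, P).
\]
\end{prop}

\begin{proof}
Let $T$ be the bipartite graph whose vertices are the points $p \in P$ and the maximal infinite dihedral subgroups $D$, with one edge from $p$ to $D$ whenever $p \in P_D$.
By Lemma~\ref{lem:dihedral}, the vertex $D$ has stabilizer $D$.
Thus $T$ is the double mapping cylinder of
\[
P ~\longleftarrow~ \bigsqcup_{(D)} \G \times_D P_D ~\longrightarrow~ \bigsqcup_{(D)} \G/D.
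\]
By excision and induction, the direct sum in the statement is $\mcH^\G_*(T,P)$.
It remains to show that $\mcH^\G_*(T) \to \mcH^\G_*(\pt)$ is an isomorphism.

If $H \neq 1$ is finite, then it fixes exactly one vertex $p \in P$.
The other vertices it fixes are the $D$ containing $H$, and each of these is adjacent to $p$.
So $T^H$ is a star, hence contractible.
If $H$ is infinite dihedral, then $T^H$ is a single vertex by~(C\tp ii).
If $H$ is not virtually cyclic, then $T^H$ is empty.

By Lemma~\ref{lem:dihedral}, the remaining subgroups are trivial or infinite cyclic.
Let $J$ be the classifying space for the family they form.
The $H$-fixed set of the join $T * J$ is contractible for $H$ in this family, and equals $T^H$ otherwise.
Hence $T * J$ is a model for $E_\vc\G$.
Its cells outside $T$ have trivial or infinite cyclic stabilizers, so $\mcH^\G_*(T * J, T) = 0$ by~(a).
Now apply \eqref{eq:FJ}.
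\end{proof}

\begin{cor}\label{cor:K}
The map $\bigoplus_j \Wh_q(F_j) \to \Wh_q(\G)$ is surjective for $q = 1$ and bijective for $q \leqslant 0$.
\end{cor}

\begin{proof}
The group $\mcH^D_q(\pt,P_D;\uK)$ lies in an exact sequence between $\Wh_q(D)$ and $\Wh_{q-1}(C_2)^2$.
By~(b) it vanishes for $q \leqslant 1$, and so does $\mcH^\G_q(\pt,P;\uK)$.
The exact sequence of $(\pt,P)$ gives the result.
\end{proof}

Write $L^h_*(\G,P)$ for the relative $L$-groups of the map of groupoids $\bigsqcup_j F_j \to \G$, twisted by $w$.
For $q \leqslant 0$, the Rothenberg sequence compares the decorations $\langle q+1 \rangle$ and $\langle q \rangle$, with third term the Tate cohomology of $\Wh_q$ \cite{RanickiLower}.
By Corollary~\ref{cor:K}, the map $\bigsqcup_j F_j \to \G$ is an isomorphism on these third terms.
So the relative $L$-groups do not change as the decoration descends from $h = \langle 1 \rangle$.
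In the colimit,
\begin{equation}\label{eq:decoration}
L^h_*(\G,P) ~\cong~ L^{-\infty}_*(\G,P) ~=~ H^\G_*(\pt,P;\uL).
\end{equation}

\begin{cor}\label{cor:L}
Suppose $w = \eps$ on all involutions of $\G$.
For every $k$, the map
\[
\alpha_k : H^\G_k(E\G, P \times E\G; \uL) \longrightarrow H^\G_k(\pt,P;\uL) \cong L^h_k(\G,P)
\]
is injective, and Cappell's maps carry $\bigoplus_{(\midd)(\G)} \UNil_k(\Z;\Z^\eps,\Z^\eps)$ isomorphically onto its cokernel.
\end{cor}

\begin{proof}
The third term in the long exact sequence of $\alpha_*$ is $\mcH^\G_*(\pt,P;\uL)$.
The tree $\R$ is obtained from $P_D$ by attaching free $D$-cells, and $\R \times ED \to ED$ is a $D$-homotopy equivalence.
Hence
\[
\mcH^D_k(\pt,P_D) ~\cong~ \mcH^D_k(\pt,\R) ~\cong~ H^D_k(\pt,\R),
\]
compatibly with the maps from $H^D_k(\pt)$.
By~(c) and Proposition~\ref{prop:graph}, the composite
\[
\bigoplus_{(\midd)(\G)} \UNil_k(\Z;\Z^\eps,\Z^\eps) \longrightarrow H^\G_k(\pt,P;\uL) \longrightarrow \mcH^\G_k(\pt,P;\uL)
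\]
is an isomorphism for every $k$.
So the long exact sequence breaks into split short exact sequences.
\end{proof}

\section{Reduction to a compact pair}\label{sec:reduction}

\begin{lem}\label{lem:core}
Every $[M,\G] \in \mcS(\G)$ has a core.
\end{lem}

\begin{proof}
Choose a truncation $N$ of $M$, with complementary $1$-neighborhoods $E_j$.
Since $N$ and $\bdry N$ have finite homotopy type, the sum formula \cite{Siebenmann} shows that $\sigma(M_0)$ is the image of $(\sigma(E_j))_j$ under $\bigoplus_j \wt K_0(\Z F_j) \to \wt K_0(\Z\G)$.
This map is injective by Corollary~\ref{cor:K}.
So, by Theorem~\ref{thm:end}, $M$ has a core provided that $M_0$ has finite homotopy type.
In particular $X$ has a core $Y$, and it suffices to prove that $M_0 \simeq X_0$.

Proposition~\ref{prop:maps} gives a $\G$-map $f : (\wt N, \bdry \wt N) \to (\wt Y, \bdry \wt Y)$.
The obstructions to extending it equivariantly over the preimage of $E_j$, with values in $\bdry \wt Y$, lie in the groups
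\[
H^{k+1}(E_j, \bdry E_j; \pi_k \Sigma_{p_j}), \qquad k \geqslant n-1.
\]
By duality these are locally finite homology groups of $E_j$ in degrees $\leqslant 0$.
They vanish because $E_j$ is connected and noncompact.
So $f$ extends to $M_{free}$.

Choose a continuous $\G$-invariant function $\rho : M \to [0,1]$ that equals $1$ on $\wt N$ and vanishes exactly on $P$.
Using $\rho$ as the cone coordinate turns $f$ into a $\G$-map $g : M \to \wh Y = X$ with $g^{-1}(p) = \{p\}$ for each $p \in P$.
The induced map $M/\G_0 \to X/\G_0$ of closed aspherical manifolds is an isomorphism on $\pi_1$, hence a homotopy equivalence.
So $g$ is a proper homotopy equivalence and has degree $\pm 1$.
This is also its local degree at each $p$.
Therefore $g$ induces an isomorphism $H_*(M,M_{free}) \to H_*(X,X_{free})$.
It follows that $M_{free} \to X_{free}$ is a homology equivalence of simply connected spaces, and so $M_0 \to X_0$ is a homotopy equivalence.
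\end{proof}

Fix a core $Y$ of $X$.

\begin{undefn}
The set $\mcS^h(Y,\bdry Y)$ consists of classes of homotopy equivalences of pairs $f : (N,\bdry N) \to (Y,\bdry Y)$, where $N$ is a compact $n$-dimensional $\bdry$-manifold.
Two such maps are identified when they extend over an $h$-cobordism of pairs between their domains.
\end{undefn}

Given $(N,f)$, pull back $\wt Y$ to a $\G$-cover $\wt N$ of $N$, and cone off its boundary components to obtain $\wh N$.
These components are homotopy spheres of dimension at least four, so they are spheres by the topological Poincar\'e Conjecture.
Thus $\wh N$ is a manifold.
It is homotopy equivalent to $\wh Y$, so $[\wh N,\G] \in \mcS(\G)$, and $N$ is a core of it.

Besides the $s$-cobordism theorem and the realization of torsions \cite{KS}, the next proof uses the weak $h$-cobordism theorem \cite{Connell}: if $(V;A,B)$ is an $h$-cobordism between closed manifolds and $\dim V \geqslant 5$, then $V - B \cong A \times [0,\infty)$ relative to $A$.

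\begin{prop}\label{prop:cone}
The rule $[N,f] \mapsto [\wh N,\G]$ is a bijection $\mcS^h(Y,\bdry Y) \to \mcS(\G)$.
\end{prop}

\begin{proof}
First we check that it is well defined.
Let $(W,V)$ be an $h$-cobordism of pairs over $(Y,\bdry Y)$ from $(N,\bdry N)$ to $(N',\bdry N')$.
Regard $W$ as an $h$-cobordism, relative to the boundary, from $N'$ to $N \cup V$.
By Corollary~\ref{cor:K}, there are $\tau_j \in \Wh(F_j)$ whose images in $\Wh(\G)$ add up to $-\tau(W,N')$.
Along the $j$-th component of $V$, attach to $W$ an $h$-cobordism relative to the boundary with torsion $\tau_j$.
The result is an $s$-cobordism of dimension $n+1 \geqslant 6$ from $N'$ to $N \cup V'$, where $V'$ is another $h$-cobordism from $\bdry N$ to $\bdry N'$.
Hence $N' \cong N \cup V'$, and so
\[
N' \cup \bigl(\bdry N' \times [0,\infty)\bigr) ~\cong~ \Int N' ~\cong~ N \cup (V' - \bdry N') ~\cong~ N \cup \bigl(\bdry N \times [0,\infty)\bigr).
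\]
These homeomorphisms respect the $\G$-covers, so they lift to a $\G$-homeomorphism between the free sets of $\wh{N'}$ and $\wh N$.
A homeomorphism of the quotients preserves ends.
The lift and its inverse therefore carry small connected punctured neighborhoods of cone points into small punctured neighborhoods of cone points.
So the lift extends to a $\G$-homeomorphism $\wh{N'} \to \wh N$.

Surjectivity follows from Lemma~\ref{lem:core} and Proposition~\ref{prop:maps}.

For injectivity, suppose that $(N,f)$ and $(N',f')$ give $\G$-homeomorphic manifolds.
We may then view $N$ and $N'$ as cores of a single $M$.
Enlarge $N'$ along its collars until $N \subset \Int N'$, and put $V := N' - \Int N$.
The union of collars $M_0 - \Int N$ deformation retracts both to $V$ and to $\bdry N$, so $\bdry N \to V$ is a homotopy equivalence.
The inclusion $\bdry N' \to V$ is an isomorphism on components and their fundamental groups, so by duality it is a homotopy equivalence too.
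Thus $N' \times I$ is an $h$-cobordism of pairs from $N \times 0$ to $N' \times 1$, with side $(V \times 0) \cup (\bdry N' \times I)$.
Extend $f$ over it by a deformation retraction of pairs.
The restriction of this extension to $N' \times 1$ is covered by a $\G$-map $\wt{N'} \to \wt Y$, so it is homotopic to $f'$ by Proposition~\ref{prop:maps}.
Hence $[N,f] = [N',f']$.
\end{proof}

\section{Calculation of the structure set}\label{sec:calculation}

We recall surgery theory in the form needed for $Y$.
Let $\bL$ be the periodic quadratic $L$-spectrum of $\Z$, and let $\bL\langle 1 \rangle$ be its $1$-connective cover.
For $r = 0,1$, let $\mcN_r$ be the set of normal invariants of $(Y,\bdry Y) \times I^r$ relative to $Y \times \bdry I^r$.

\begin{thm}[Sullivan, Wall, Quinn, Ranicki]\label{thm:surgery}
There is an exact sequence
\[
\mcN_1 \xrightarrow{~\theta_1~} L^h_{n+1}(\G,P) \longrightarrow \mcS^h(Y,\bdry Y) \longrightarrow \mcN_0 \xrightarrow{~\theta_0~} L^h_n(\G,P).
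\]
In particular, Wall realization identifies the cokernel of $\theta_1$ with the set of structures having trivial normal invariant.
There are pointed bijections $\mcN_r \cong H_{n+r}(Y,\bdry Y; \bL\langle 1 \rangle^w)$ under which $\theta_r$ is the composite
\[
H_{n+r}(Y,\bdry Y; \bL\langle 1 \rangle^w) \xrightarrow{~\iota_{n+r}~} H_{n+r}(Y,\bdry Y; \bL^w) \xrightarrow{~A_{n+r}~} L^h_{n+r}(\G,P)
\]
of the change of coefficients and the assembly map.
\end{thm}

For the sequence see \cite[Chapter~10]{Wall} and \cite{KS}.
When $n = 5$ the boundary is covered by \cite[\S11.3]{FQ}, as its fundamental groups are finite.
For the description by assembly see \cite[\S18 and Appendix~A]{RanickiTop}.

\begin{lem}\label{lem:assembly}
There is an isomorphism $H_k(Y,\bdry Y;\bL^w) \cong H^\G_k(E\G, P \times E\G; \uL)$ under which $A_k$ becomes $\alpha_k$.
\end{lem}

\begin{proof}
By \eqref{eq:decoration} we may use the decoration $-\infty$.
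For a $\G$-CW complex $Z$, let $\bL(Z)$ be the $w$-twisted $L^{-\infty}$-spectrum of the fundamental groupoid of $Z \times_\G E\G$.
Assembly is the natural transformation of spectrum-valued functors $H^\G(Z;\uL) \to \bL(Z)$ that is the identity on orbits \cite[\S6]{DL98}.
For free $Z$ it is the usual assembly map of $Z/\G$; see \cite{WW,HP} and \cite[Appendix~B]{CDK14} for this agreement of definitions.

Assembly is an equivalence for the $\G$-sets $\pt$ and $P$.
The maps $\wt Y \to \pt$ and $\bdry \wt Y \to P$ induce equivalences on $\bL(-)$, because $\wt Y$ and the $\Sigma_p$ are simply connected.
So naturality identifies $A_k$ with the composite
\[
H^\G_k(\wt Y, \bdry \wt Y; \uL) \longrightarrow H^\G_k(E\G, P \times E\G; \uL) \xrightarrow{~\alpha_k~} H^\G_k(\pt,P;\uL).
\]
The double mapping cylinder of $\wt Y \leftarrow \bdry \wt Y \to P \times E\G$ is a free $\G$-space, and nonequivariantly it is homotopy equivalent to the contractible space $\wh Y$.
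It is thus a model for $E\G$, and the first map is an isomorphism by excision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:C} we may assume (ABC\tp).
An involution of $\G$ acts freely on some homotopy $(n-1)$-sphere $\Sigma_p$, so it has degree $(-1)^n$ there by the Lefschetz theorem.
Hence $w = \eps$ on involutions, and Corollary~\ref{cor:L} applies.

The cofiber of $\bL\langle 1 \rangle \to \bL$ has homotopy only in degrees $\leqslant 0$, and $Y$ has dimension $n$.
So the homology of $(Y,\bdry Y)$ with coefficients in this cofiber vanishes above degree $n$.
Thus $\iota_n$ is injective and $\iota_{n+1}$ is surjective.

By Lemma~\ref{lem:assembly} and Corollary~\ref{cor:L}, the map $\theta_0 = A_n \iota_n$ is injective.
Every structure on $(Y,\bdry Y)$ therefore has trivial normal invariant.
Also $\theta_1 = A_{n+1}\iota_{n+1}$ has the same image as $\alpha_{n+1}$.
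Corollary~\ref{cor:L}, Theorem~\ref{thm:surgery}, and Proposition~\ref{prop:cone} now give, in turn, the bijections
\[
\bigoplus_{(\midd)(\G)} \UNil_{n+\eps}(\Z;\Z,\Z)
\xrightarrow{~\approx~} \operatorname{Cok}\theta_1
\xrightarrow{~\approx~} \mcS^h(Y,\bdry Y)
\xrightarrow{~\approx~} \mcS(\G).
\]
Their composite $\bdry$ applies Wall realization to $Y$, passes to the universal cover, and cones off the boundary spheres.
\end{proof}

\end{document}
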